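\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z_2^{*\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathord{|}}
\newcommand{\pair}{\mathord{\sqcap}}
\newcommand{\copair}{\mathord{\sqcup}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Group-theoretical categories as congruences]{Group-theoretical categories of partitions as congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raum and Weber showed that the categories of partitions containing the pair positioner partition correspond to the normal subgroups of $\ZZ$ which are invariant under identification of letters. We give a short, self-contained proof of this lattice isomorphism. The point is that such a category, read as a relation between the upper and lower words of its partitions, is a congruence on a free monoid, and that the quotient monoid is a group. We also exhibit continuum many such categories without appealing to the theory of varieties of groups.
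\end{abstract}

\maketitle

\section*{Introduction}

This article is about \emph{categories of partitions}. A partition is a diagram in which two rows of points are divided into blocks, and a category is a set of such diagrams which is stable under juxtaposing, stacking, reflecting and rotating. Banica and Speicher \cite{BS} used these categories to define \emph{easy quantum groups}. Their classification was carried out in \cite{BS,BCS,We,RW14,RW15,RW16}.

All but countably many categories are \emph{group-theoretical}, which means that they contain the partition with upper row $aab$ and lower row $baa$. Raum and Weber attach to such a category $\CC$ a subset $F(\CC)$ of the free product $\ZZ$ of countably many groups of order two. Their main theorem \cite[Theorem 3.7]{RW14} says that $F$ is a lattice isomorphism onto the normal subgroups which are invariant under identification of letters. We reprove it in full (see Theorem \ref{thm:main}).

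The proof in \cite{RW14} moves all points to one row and develops a normal form for the resulting partitions. Three separate constructions show that $F(\CC)$ is closed under inverses, products and conjugation. The injectivity of $F$ is then obtained by comparing the normal form with reduced words in $\ZZ$. In \cite{RW15}, injectivity comes instead from a structure theorem for quantum groups. The most economical argument known to us is that of Maa\ss en \cite[Lemma 1.8 and Theorem 2.2]{Ma}, written for her more general skew categories; see \cite{Gr} for an extension to graphs. She needs no normal form. However, she still carries out the three constructions on one row, and she proves injectivity by a further argument, inserting and deleting squares of letters one at a time.

We replace all of these steps by one observation. Write $u\sim v$ if the partition with upper word $u$ and lower word $v$ lies in $\CC$. Since $\CC$ is closed under merging blocks, the category axioms say that $\sim$ \emph{is a congruence} on the free monoid. The quotient monoid is generated by involutions, so it is a quotient group of $\ZZ$. Hence $F(\CC)$ is a normal subgroup because it is a kernel, and $F$ is injective because the kernel of a group homomorphism determines its fibres. Of the group $\ZZ$ we use only the universal property.

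Several ingredients are known. Closure under merging is \cite[Lemma 2.3]{RW14}, and our proof of it, which slides a pair of points along a row, is a variant of \cite[Lemma 1.8(iv)]{Ma}. Multiplicativity and transitivity of $\sim$ occur in \cite{Ma} as closure under ``connected'' tensor products and compositions. Reading a partition as an equation between its rows, and passing in this way from groups to categories, is done by Banica \cite{Ba16,Ba23}; compare also \cite{Ma,Gr}. Our contribution is the use of the quotient monoid for the opposite direction and for bijectivity. It is modelled on Birkhoff's proof of the completeness of equational logic \cite{Bi}.

Section \ref{sec:cat} fixes the notation. The congruence is introduced in Section \ref{sec:cong}, and the theorem is proved in Section \ref{sec:groups}. These sections rely on no result about partitions from the literature. In Section \ref{sec:cons} we apply the theorem to an explicit uncountable family.

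\section{Categories of partitions and pairs of words}\label{sec:cat}

A \emph{partition} $p\in P(k,l)$ is a decomposition of $k$ upper and $l$ lower points into nonempty \emph{blocks}, where $k,l\geq0$. We picture it by joining the points of each block with lines. The set of all partitions is $P$. For $p,q\in P(k,l)$ we write $p\leq q$ if every block of $p$ is contained in a block of $q$. There are four \emph{category operations}.
\begin{itemize}
\item The \emph{tensor product} $p\otimes q$ places $q$ to the right of $p$.
\item The \emph{composition} $qp$ of $p\in P(k,l)$ and $q\in P(l,m)$ places $q$ below $p$, so that they share a middle row of $l$ points. This row is then discarded. Two of the remaining points lie in one block of $qp$ if they were joined by a path.
\item The \emph{involution} $p^*$ exchanges the two rows.
\item A \emph{rotation} moves the leftmost (or rightmost) point of one row to the left (or right) end of the other row, without changing the blocks.
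\end{itemize}
A \emph{category of partitions} is a subset of $P$ which is stable under these operations and contains the one-block partition $\id\in P(1,1)$. It then contains the one-block partitions $\pair\in P(0,2)$ and $\copair\in P(2,0)$, which are rotations of $\id$. It also contains their composition in $P(0,0)$, the empty partition $\id^{\otimes0}$.

Let $A=\{a_1,a_2,\dots\}$ be an infinite alphabet and let $A^*$ be the monoid of words over $A$, with empty word $\eps$. Given $u,v\in A^*$, write $u$ on an upper row and $v$ on a lower row, both from left to right. We denote by $\ker(u,v)$ the partition in which two points share a block exactly if they carry the same letter. Every partition is of this form. Note that $p\leq\ker(u,v)$ just means that the lines of $p$ only join equal letters.

The \emph{strong symmetric semigroup} $sS_\infty$ consists of the maps $\phi\colon A\to A$ which fix all but finitely many letters. It acts on words letter by letter, and we have
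\begin{equation}\label{eq:subst}
\ker(u,v)\leq\ker(u',v')\iff (u',v')=(\phi u,\phi v)\text{ for some }\phi\in sS_\infty .
\end{equation}
Indeed, both sides say that the letter of $(u',v')$ at a point is a function of the letter of $(u,v)$ at that point. Letters which do not occur in $uv$ may be left fixed by $\phi$.

\section{Group-theoretical categories and congruences}\label{sec:cong}

\begin{definition}[\cite{RW14}]
The \emph{pair positioner partition} is $\pi=\ker(aab,baa)$, where $a\neq b$ are letters. The categories containing $\pi$ are called \emph{group-theoretical}.
\end{definition}

The assumption $\pi\in\CC$ is used only through the following lemma.

\begin{lemma}\label{lem:merge}
Let $\CC$ be a group-theoretical category. If $p\in\CC$ and $p\leq q$, then $q\in\CC$.
\end{lemma}

\begin{proof}
It suffices to merge two blocks of $p$. By rotation we may assume that $p$ has lower points only, so that it is described by one word. Composing with $\id^{\otimes i}\otimes r\otimes\id^{\otimes j}$ for $r=\pair$, $\pi$ or $\copair$, we can perform the following moves within $\CC$:
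\begin{itemize}
\item[(i)] insert $cc$, where $c$ is a new letter;
\item[(ii)] merge the blocks of two adjacent points, and move these two points past the next point on their right;
\item[(iii)] merge the blocks of two adjacent points, and erase these two points.
\end{itemize}
Write the word of $p$ as $u\,a\,v\,b\,w$, where $a$ and $b$ are the letters of the two blocks and $u,v,w\in A^*$. Apply (i) right after $a$, and then use (ii) repeatedly to carry the two points $ac$ past $cv$, which turns $c$ into $a$:
\[
u\,a\,v\,b\,w\;\longrightarrow\;u\,\underline{ac}\,c\,v\,b\,w\;\longrightarrow\;u\,a\,v\,\underline{aa}\,b\,w .
\]
Now apply (iii) to the two points $ab$ in front of $w$. The result is $u\,a\,v\,a\,w$ with every remaining $b$ replaced by $a$. This is $p$ with the two blocks merged.
\end{proof}

Recall that a \emph{congruence} on $A^*$ is an equivalence relation $\sim$ such that $u\sim v$ and $u'\sim v'$ imply $uu'\sim vv'$. Its classes form a monoid $A^*/{\sim}$.

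\begin{proposition}\label{prop:cong}
Let $\CC$ be a group-theoretical category, and write $u\sim v$ if $\ker(u,v)\in\CC$. Then $\sim$ is a congruence on $A^*$ which is preserved by $sS_\infty$, and $\eps\sim aa$ for every letter $a$.
\end{proposition}

\begin{proof}
In each row of the following list, the lines of the diagram on the left only join equal letters of the words on the right. Thus the inequalities hold, and by Lemma \ref{lem:merge} each of them gives the property named beside it.
\begin{align*}
\id^{\otimes\,\mathrm{length}(u)}&\leq\ker(u,u)&&\text{reflexivity}\\
\ker(u,v)^*&\leq\ker(v,u)&&\text{symmetry}\\
\ker(v,w)\ker(u,v)&\leq\ker(u,w)&&\text{transitivity}\\
\ker(u,v)\otimes\ker(u',v')&\leq\ker(uu',vv')&&\text{multiplicativity}\\
\ker(u,v)&\leq\ker(\phi u,\phi v)&&\text{invariance}\\
\pair&\leq\ker(\eps,aa)&&\eps\sim aa\qedhere
\end{align*}
\end{proof}

\section{Associating groups to congruences}\label{sec:groups}

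Let $\ZZ=\langle A\mid a^2=e\text{ for all }a\in A\rangle$, and let $\bar u\in\ZZ$ be the value of a word $u$. Every element of $\ZZ$ is such a value. Each $\phi\in sS_\infty$ induces an endomorphism of $\ZZ$, and a subgroup $H$ is \emph{$sS_\infty$-invariant} if $\phi(H)\subseteq H$ for all $\phi$.

\begin{definition}[\cite{RW14}]
For a group-theoretical category $\CC$ and an $sS_\infty$-invariant normal subgroup $H$ of $\ZZ$, put
\[
F(\CC)=\{\bar v\bar u^{-1}\mid\ker(u,v)\in\CC\},\qquad
\CC_H=\{\ker(u,v)\mid\bar v\bar u^{-1}\in H\}.
\]
\end{definition}

The element $\bar v\bar u^{-1}$ is obtained by reading the labelled diagram counterclockwise from its lower left corner. So these are exactly the maps considered in \cite{RW14}.

\begin{lemma}\label{lem:CtoH}
If $\CC$ is a group-theoretical category, then $\CC=\CC_N$ for an $sS_\infty$-invariant normal subgroup $N$ of $\ZZ$, and $N=F(\CC)$.
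\end{lemma}

\begin{proof}
Let $\sim$ be the congruence of Proposition \ref{prop:cong}. The monoid $A^*/{\sim}$ is generated by the classes of the letters, and these square to the identity. Hence it is a group, and there is a homomorphism $\ZZ\to A^*/{\sim}$ sending $\bar u$ to the class of $u$. Its kernel $N$ is a normal subgroup, and
\[
\ker(u,v)\in\CC\iff u\sim v\iff\bar v\bar u^{-1}\in N .
\]
This shows both $F(\CC)=N$ and $\CC=\CC_N$. Since $sS_\infty$ preserves $\sim$, it preserves $N$.
\end{proof}

It remains to see that every $sS_\infty$-invariant normal subgroup occurs.

\begin{lemma}\label{lem:HtoC}
If $H$ is an $sS_\infty$-invariant normal subgroup of $\ZZ$, then $\CC_H$ is a group-theoretical category and $F(\CC_H)=H$.
\end{lemma}

\begin{proof}
Write $u\equiv v$ if $u$ and $v$ have the same value in the group $\ZZ/H$, so that $\CC_H=\{\ker(u,v)\mid u\equiv v\}$. By \eqref{eq:subst} and the invariance of $H$,
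\begin{equation}\label{eq:sound}
p\in\CC_H\text{ and }p\leq\ker(u,v)\quad\Longrightarrow\quad u\equiv v .
\end{equation}
In particular $\ker(u,v)\in\CC_H$ if and only if $u\equiv v$, which gives $F(\CC_H)=H$.

Let $p,q\in\CC_H$. Draw them side by side or, if they are composable, one above the other. Give each connected component of the picture its own letter. In the first case $p\otimes q=\ker(uu',vv')$ with $p=\ker(u,v)$ and $q=\ker(u',v')$, and so $uu'\equiv vv'$. In the second case the three rows carry words $u,v,w$ with $p\leq\ker(u,v)$, $q\leq\ker(v,w)$ and $qp=\ker(u,w)$, and \eqref{eq:sound} gives $u\equiv v\equiv w$. Hence $\CC_H$ is closed under tensor products and composition.

It is closed under involution because $\equiv$ is symmetric. It is closed under rotation because $au\equiv v\Leftrightarrow u\equiv av$ and $ua\equiv v\Leftrightarrow u\equiv va$ for every letter $a$. Finally, it contains $\id$ and $\pi$ because $a\equiv a$ and $aab\equiv baa$.
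\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{RW14}}]\label{thm:main}
The map $F$ is a lattice isomorphism from the group-theoretical categories of partitions onto the $sS_\infty$-invariant normal subgroups of $\ZZ$. Its inverse is $H\mapsto\CC_H$.
\end{theorem}

\begin{proof}
The two maps are mutually inverse by Lemmas \ref{lem:CtoH} and \ref{lem:HtoC}, and both preserve inclusions by definition. Both families are closed under arbitrary intersections, hence they are lattices under inclusion. An order isomorphism of lattices preserves meets and joins.
\end{proof}

\begin{example}
By the theorem, the category generated by $\pi$ and $\ker(u,v)$ corresponds to the quotient of $\ZZ$ by the relations $\phi u=\phi v$, $\phi\in sS_\infty$. Thus $\pi$ alone gives $\ZZ$. Adding the crossing $\ker(ab,ba)$ gives $\Z_2^{\oplus\infty}$, adding the double singleton $\ker(\eps,ab)$ gives $\Z_2$, and adding the singleton $\ker(\eps,a)$ gives the trivial group.
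\end{example}

\section{Consequences for easy quantum groups}\label{sec:cons}

Every category of partitions defines a series $(G_n)_{n\geq1}$ of easy quantum groups, and different categories define different series (\cite{BS}, see also \cite[Theorem 4.2]{RW14}). Raum and Weber deduce that there are uncountably many such series \cite{RW12,RW14,RW15}. For this they combine Theorem \ref{thm:main} with Olshanskii's theorem that there are uncountably many varieties of groups \cite{Ol}.

The latter can be avoided, since we only substitute letters for letters and never words for letters. We use the classical device of encoding a set of integers in the commutators of translates of one element, in the spirit of B.~H.~Neumann \cite{Ne} and P.~Hall \cite{Ha}. A category is \emph{hyperoctahedral} if it contains $\ker(\eps,aaaa)$ but not the double singleton.

\begin{proposition}
Let $a,b,c$ be distinct letters. For $k\in\N=\{1,2,\dots\}$ put
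\[
s=(ac)^2,\qquad t_k=(ab)^{4k}\,s\,(ba)^{4k},\qquad p_k=\ker(st_k,t_ks).
\]
For every $K\subseteq\N$ there is a hyperoctahedral group-theoretical category which contains $p_k$ exactly for $k\notin K$. In particular, there are continuum many series of easy quantum groups.
\end{proposition}

\begin{proof}
Let $W$ be the group with generators $z_i$, $i\in\Z$, subject to $z_i^2=e$ and to $z_iz_j=z_jz_i$ whenever $|i-j|\notin\{4k+1\mid k\in K\}$. The reflections $x\colon i\mapsto-i$ and $y\colon i\mapsto1-i$ of $\Z$ preserve distances, so the group $\langle x,y\rangle$ acts on $W$ by permuting the generators. In $G=W\rtimes\langle x,y\rangle$, with $z=z_0$, we have
\[
(xz)^2=e,\qquad(yz)^2=z_1z_0,\qquad(yz)^4=e,\qquad(yx)z_i(yx)^{-1}=z_{i+1}.
\]
Let $H$ be the intersection of the kernels of all homomorphisms $\ZZ\to G$ which map $A$ into $\{x,y,z\}$. It is normal and $sS_\infty$-invariant. The category $\CC_H$ is hyperoctahedral since $xy\neq e$. By \eqref{eq:sound}, it contains $p_k$ if and only if $s$ and $t_k$ commute in $G$ for all values $a,b,c\in\{x,y,z\}$.

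If $\{a,b\}\neq\{x,y\}$, then $(ab)^4=e$ and $t_k=s$. If $a,b,c\in\{x,y\}$, then $s$ and $t_k$ are powers of $xy$. If $(a,b,c)=(x,y,z)$, then $s=e$. There remains the case $(a,b,c)=(y,x,z)$, in which
\[
s=z_1z_0,\qquad t_k=z_{4k+1}z_{4k}.
\]
An index in $s$ and an index in $t_k$ differ by $4k-1$, $4k$ or $4k+1$. So $s$ and $t_k$ commute if $k\notin K$. If $k\in K$, killing all generators except $z_0$ and $z_{4k+1}$ defines a homomorphism $W\to\Z_2*\Z_2$. It sends $s$ and $t_k$ to the two standard generators, which do not commute.
\end{proof}

\end{document}
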